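\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsfonts}

\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\oQ}{{\mathbb Q}}
\newcommand{\oV}{{\mathbb V}}
\newcommand{\oW}{{\mathbb W}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\dd}{{\rm d}}

\renewcommand{\thesection}{\Roman{section}}

\begin{document}

\baselineskip=15pt

\begin{center}
{\Large\bf An elementary proof of the reconstruction theorem\\[3pt]
for quantum fields with a fundamental length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 2em

\begin{abstract}
We give a short proof of Soloviev's reconstruction theorem for
nonlocal quantum field theory with test functions analytic in a
complex $\ell$-neighborhood of the real space. The theorem is
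obtained in full, with the same function spaces, the same extended
domain of the field, and the same constants. The proof uses no
nuclearity, no topological tensor products, and no kernel theorem.
Their place is taken by a countable family of product functions
whose span is dense in the test function spaces. Both the
quasilocalizability and the quasilocality of the reconstructed field
follow from one inequality, obtained by integrating over the
midpoint of two adjacent arguments.
\end{abstract}

\bigskip

MSC classes: 81T05, 46N50, 46F15.

\section{Introduction}

Wightman's reconstruction theorem~\cite{W,SW} recovers a quantum
field from its vacuum expectation values. If these grow in momentum
space like $\exp(\ell|p|)$, the test functions have to be analytic,
and local commutativity loses its usual meaning. Theories of this
type go back to Iofa and Fainberg~\cite{IF}. Fainberg and
Soloviev~\cite{FS} expressed their causal properties through carriers
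of analytic functionals, and the axioms used below were formulated
in~\cite{I}. A different scheme, based on ultra-hyperfunctions, is due
to Br\"uning and Nagamachi~\cite{BN}.

The reconstruction theorem for the axioms of~\cite{I} was proved by
Soloviev~\cite{R}. His argument first establishes the nuclearity of
the test function spaces by Pietsch's criterion. It then identifies
their completed tensor products by developing a construction of
Grothendieck, and deduces a multilinear kernel theorem. A density
theorem from~\cite{I} and separate contour-shifting estimates for the
field and for its commutator complete the proof. We know of no other
proof of the whole statement. Kernel theorems for related spaces are
available~\cite{SS,DNV}, but they too rest on the theory of nuclear
spaces.

Our purpose is to show that this theory can be dispensed with. A
kernel theorem asserts that a kernel exists and that it is unique. In
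the reconstruction problem, every kernel that is needed can be
written down in terms of the given functionals. Only uniqueness
remains, and for this it suffices that products of test functions
span a dense subspace. We prove this by exhibiting a countable family
of entire product functions with compactly supported Fourier
transforms (Lemma~1). The same family yields separability,
cyclicity, the spectral condition, and all the extensions by
continuity. The only estimate needed for these extensions is
Lemma~2.

Several ingredients are borrowed. The Hilbert space is constructed by
Wightman's method in the algebraic form of Borchers~\cite{B}. The
extended domain is taken from~\cite{R}, as is the plan of bounding
vectors and commutators by norms of test functions. Lemma~1 is an
instance of the classical approximate identity argument; see
Feichtinger and Gumber~\cite{FG} for a version in Banach spaces of
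distributions. The density of functions with compactly supported
Fourier transforms was shown in~\cite{I}. The center of mass is used
as an integration variable in~\cite{I}, and the midpoint of two
arguments occurs, for another purpose, in Sec.~VI of~\cite{R}. None
of the results of these papers is assumed. Beyond elementary facts
about analytic functions and Fourier transforms, we use the
Hahn-Banach theorem and the spectral theorem for the translation
group.

Section~II contains the axioms and the statement of the theorem. The
two lemmas are proved in Secs.~III and~IV, and the theorem is derived
from them in Sec.~V. In Sec.~VI, we comment on the scope of the
method.

\section{Definitions and the main result}

We write $|z|=\max_j|z_j|$ for $z\in\oC^d$. Given $O\subset\oR^d$,
let $\tilde O^l$ be the set of $z\in\oC^d$ such that $|z-x|<l$ for
some $x\in O$. For $0<\ell\leq\infty$, the space $A_\ell(O)$ is formed
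by the functions analytic on $\tilde O^\ell$ with finite norms
$$
\|f\|_{O,l,N}=\sup_{z\in\tilde O^l}(1+|z|)^N|f(z)|,\qquad l<\ell,\quad
N=0,1,2,\dots.
$$
We also need tubes over an arbitrary open convex set $B\subset\oR^d$
containing $0$. Let $A[B]$ be the space of functions analytic on
$\oR^d+iB$ with finite seminorms
$$
\|f\|_{K,N}=\sup_{\im z\in K}(1+|z|)^N|f(z)|,\qquad K\subset B\
\text{compact}.
$$
It is metrizable, and it is complete because locally uniform limits
of analytic functions are analytic. If $B$ is the cube $|y|<\ell$,
then $A[B]=A_\ell(\oR^d)$.

Put $T_0=\oC$, $T_n=A_\infty(\oR^{4n})$, and
$T=\bigoplus_{n\geq0}T_n$ (finite sums). This is an algebra with the
product $\otimes$ and the involution
$f^\dagger(z_1,\dots,z_n)=\overline{f(\bar z_n,\dots,\bar z_1)}$. The
proper orthochronous Poincar\'e group $\mathcal P^\uparrow_+$ acts on
it by the automorphisms
$f_{(a,\Lambda)}(z_1,\dots,z_n)=
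f(\Lambda^{-1}(z_1-a),\dots,\Lambda^{-1}(z_n-a))$. The passage to the
difference variables $\xi_j=x_j-x_{j+1}$ is given by the map
$J\colon T_n\to T_{n-1}$,
\begin{equation}
(Jf)(\xi)=\int_{\oR^4}
f(x,\,x-\xi_1,\,\dots,\,x-\xi_1-\dots-\xi_{n-1})\,\dd x .
\label{J}
\end{equation}
Interchanging $x_k$ and $x_{k+1}$ induces the linear involution
$$
\sigma_k\colon(\xi_{k-1},\xi_k,\xi_{k+1})\to
(\xi_{k-1}+\xi_k,\,-\xi_k,\,\xi_k+\xi_{k+1}),
$$
where the other variables are unchanged and nonexistent ones are
omitted. Let $\oV$ be the open cone of timelike vectors and $\oV^+$
its forward part, and let
$$
V_{(k)}=\{\xi\in\oR^{4(n-1)}\colon \xi_k\in\oV\},\qquad
\oW=\{(x,x')\in\oR^8\colon x-x'\in\oV\}.
$$

The data of the theory are linear functionals $\cW_n$ on $T_n$, with
$\cW_0=1$, which we combine into a functional $\cW$ on $T$. The
axioms of~\cite{I,R} are as follows.

\begin{enumerate}
\item[$(a.1)$] Each $\cW_n$ is continuous.

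\item[$(a.2)$] $(\cW,f^\dagger)=\overline{(\cW,f)}$ for $f\in T$.

\item[$(a.3)$] $(\cW,f^\dagger\otimes f)\geq0$ for $f\in T$.

\item[$(a.4)$] $\cW$ is invariant under $\mathcal P^\uparrow_+$; that
is, $(\cW_n,f)=(W_n,Jf)$ with Lorentz invariant $W_n\in T'_{n-1}$.

\item[$(a.5)$] $\supp\hat W_n\subset(\bar\oV^+)^{n-1}$. Here the
distribution $\hat W_n$ is defined by $(\hat W_n,\check G)=(W_n,G)$
for $\check G\in C_0^\infty$, where
$G(\xi)=\int e^{i\sum q_j\cdot\xi_j}\check G(q)\,\dd q$ and the dot is
the Minkowski product.

\item[$(a.6)$] $(\cW,f\otimes g_{(\lambda a,I)})\to(\cW,f)(\cW,g)$ as
$\lambda\to\infty$, for $f,g\in T$ and spacelike $a$.

\item[$(a.7.1)$] For some $\ell<\infty$ independent of $n$, each $W_n$
extends continuously to $A_\ell(\oR^{4(n-1)})$.

\item[$(a.7.2)$] For $1\leq k<n$, the functional
$G\to(W_n,\,G-G\circ\sigma_k)$ extends continuously to
$A_\ell(V_{(k)})$.
\end{enumerate}

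As in~\cite{R}, the reconstruction theorem is stated in three parts.

\medskip

{\bf Theorem~1:} {\it Under conditions (a.1)--(a.6), there are a
separable Hilbert space $\cH$, a strongly continuous unitary
representation $U$ of $\mathcal P^\uparrow_+$ in $\cH$, a unit vector
$\Psi_0$, a dense $U$-invariant subspace $D\ni\Psi_0$, and operators
$\varphi(h)\colon D\to D$, $h\in A_\infty(\oR^4)$, with these
properties:
\begin{itemize}
\item[(i)] $\varphi(h)\Phi$ is linear and continuous in $h$, and
$\langle\Phi,\varphi(h)\Phi'\rangle=
\langle\varphi(h^\dagger)\Phi,\Phi'\rangle$ for $\Phi,\Phi'\in D$;
\item[(ii)] $U(a,\Lambda)\varphi(h)U(a,\Lambda)^{-1}=
\varphi(h_{(a,\Lambda)})$;
\item[(iii)] $\Psi_0$ is $U$-invariant, every translation invariant
vector is a multiple of $\Psi_0$, and the energy-momentum spectrum
lies in $\bar\oV^+$;
\item[(iv)] $\Psi_0$ is cyclic, and
$\langle\Psi_0,\varphi(h_1)\cdots\varphi(h_n)\Psi_0\rangle=
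(\cW_n,h_1\otimes\dots\otimes h_n)$.
\end{itemize}
These properties determine the theory up to unitary equivalence.}

\medskip

For the remaining parts, put $E_0=F_0=\oC$ and, for $n\geq1$,
\begin{gather*}
E_n=A[B_n(\ell/2)],\qquad F_n=A[B_n(3\ell/2)],\\
B_n(s)=\{y\in\oR^{4n}\colon |y_1|<s,\ |y_j-y_{j+1}|<\ell\
\text{for}\ 1\leq j<n\}.
\end{gather*}
In the notation of~\cite{R}, these spaces consist of the functions
$g(x_1,x_1-x_2,\dots,x_{n-1}-x_n)$ with $g\in A_{\ell/2,\ell}$ and
$g\in A_{3\ell/2,\ell}$, respectively. Thus
$E_n=A^{(r)}_\ell(\oR^{4n})$ and $E_1=A_{\ell/2}(\oR^4)$. The topology
of $E_n$ is given by the norms $\|f\|^E_{l,N}=\|f\|_{K,N}$, $l<\ell$,
where $K$ is defined by $|y_1|\leq l/2$, $|y_j-y_{j+1}|\leq l$.
Replacing $l/2$ with $3l/2$ gives the norms $\|f\|^F_{l,N}$ of $F_n$.
For $n=0$, both symbols mean $|f|$.

\medskip

{\bf Theorem~2:} {\it Assume (a.1)--(a.6). Then (a.7.1) holds with a
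given $\ell$ if and only if, for every $n\geq1$, there are operators
$\varphi^n(g)\colon D\to\cH$, $g\in E_n$, such that $\varphi^n(g)\Phi$
is linear and continuous in $g$ for each $\Phi\in D$ and
$$
\varphi^n(h_1\otimes\dots\otimes h_n)=\varphi(h_1)\cdots\varphi(h_n),
\qquad h_j\in A_\infty(\oR^4).
$$
These operators are unique. In particular, (a.7.1) implies that
$\varphi$ extends continuously to $A_{\ell/2}(\oR^4)$.}

\medskip

{\it Corollary: Assume in addition (a.7.1), and let $D_\ell$ be the
linear span of $D$ and the vectors $\varphi^n(g)\Phi$ with $n\geq1$,
$g\in F_n$, $\Phi\in D$. The operators $\varphi(h)$,
$h\in A_{\ell/2}(\oR^4)$, have a unique extension to $D_\ell$ that
retains property (i).}

\medskip

{\bf Theorem~3:} {\it Assume (a.1)--(a.7.2), and let
$\Phi,\Phi'\in D_\ell$. There is a unique $u\in A'_{\ell/2}(\oR^8)$
such that
\begin{equation}
(u,h_1\otimes h_2)=
\langle\varphi(h_1^\dagger)\Phi,\varphi(h_2)\Phi'\rangle-
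\langle\varphi(h_2^\dagger)\Phi,\varphi(h_1)\Phi'\rangle
\label{comm}
\end{equation}
for all $h_1,h_2\in A_{\ell/2}(\oR^4)$, and $u$ extends continuously
to $A_{\ell/2}(\oW)$.}

\medskip

The right-hand side of~\eqref{comm} is the meaning of
$\langle\Phi,[\varphi(h_1),\varphi(h_2)]_-\Phi'\rangle$ on the domain
$D_\ell$, which need not be invariant.

\section{A total set in the spaces $A[B]$}

Fix a function $\omega$ on $\oR$ with $\int\omega=1$ and with Fourier
transform in $C_0^\infty(\oR)$. Integration by parts in the Fourier
integral shows that $\omega\in A_\infty(\oR)$. On $\oC^d$, define
$$
e_\nu(z)=\prod_{j=1}^d\nu\,\omega(\nu z_j),\quad\nu=1,2,\dots,\qquad
(\tau_af)(z)=f(z-a),\quad a\in\oR^d.
$$

{\bf Lemma~1:} {\it The functions $\tau_ae_\nu$, with $a\in\oQ^d$ and
$\nu\geq1$, are total (that is, span a dense subspace) in every space
$A[B]$.

Proof:} Let $f\in A[B]$. We have
\begin{equation}
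\|\tau_af\|_{K,N}\leq(1+|a|)^N\|f\|_{K,N}.
\label{shift}
\end{equation}
The map $a\to\tau_af$ is continuous. Indeed, by~\eqref{shift} with
$N+1$ in place of $N$, the quantity $(1+|z|)^N|f(z-a)|$, $\im z\in K$,
is small for large $|z|$, uniformly for bounded $a$. On the remaining
compact set, $f$ is uniformly continuous.

Consequently, the following integrals converge in the complete space
$A[B]$ as improper Riemann integrals, and
\begin{equation}
\int f(a)\,\tau_ae_\nu\,\dd a=\int e_\nu(a)\,\tau_af\,\dd a=
\int e_1(a)\,\tau_{a/\nu}f\,\dd a .
\label{conv}
\end{equation}
The first equality holds because both sides are analytic on the tube
and equal the convolution $f*e_\nu$ on $\oR^d$. Taking Riemann sums
with rational nodes, we see that the first integral lies in the
closed span of our functions. Since $\int e_1=1$, the difference
between the last integral and $f$ has seminorm at most
$\int|e_1(a)|\,\|\tau_{a/\nu}f-f\|_{K,N}\,\dd a$. This tends to zero
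as $\nu\to\infty$ by~\eqref{shift} and dominated convergence. The
lemma is proved.

\medskip

Each $\tau_ae_\nu$ on $\oC^{4n}$ is a product
$h_1\otimes\dots\otimes h_n$ with $h_j\in T_1$. Such products are
therefore total in $T_n$, $E_n$, $F_n$, and $A_{\ell/2}(\oR^{4n})$,
and $T_n$ is dense in the last three spaces.

We record two more elementary facts. First, the map
$(a,\Lambda)\to f_{(a,\Lambda)}$ is continuous for $f\in T_n$. The
argument given for translations applies, because
$\|f_{(a,\Lambda)}\|_{K,N+1}$ is bounded on compact subsets of the
group. Second, the inclusions $T_n\subset F_n\subset E_n$ are
continuous, and for $n\geq1$, $m\geq0$ the product $\otimes$ defines
continuous bilinear maps
\begin{equation}
\begin{gathered}
T_n\times T_m\to T_{n+m},\qquad E_n\times T_m\to E_{n+m},\\
F_n\times T_m\to F_{n+m},\qquad E_1\times F_m\to E_{m+1}.
\end{gathered}
\label{prod}
\end{equation}
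Indeed, $\|f\otimes g\|_{K,N}\leq\|f\|_{K',N}\|g\|_{K'',N}$, where
$K'$ and $K''$ are the projections of $K$ onto the two groups of
variables. These projections lie in the required bases. For the last
map, this is because $|y_1|<\ell/2$ and $|y_1-y_2|<\ell$ imply
$|y_2|<3\ell/2$.

\section{The midpoint estimate}

{\bf Lemma~2:} {\it Let $0<l<\ell$, $N\geq0$, and $M=N+5$. There is a
constant $C_N$ such that, for $f\in T_p$ with $p\geq1$,
\begin{equation}
\|J(f^\dagger\otimes f)\|_{\oR^{4(2p-1)},\,l,\,N}\leq
C_N\bigl(\|f\|^E_{l,M}\bigr)^2,
\label{est1}
\end{equation}
and, for $f\in T_p$, $h\in T_2$, $g\in T_q$ with $p,q\geq0$,
\begin{equation}
\|J(f^\dagger\otimes h\otimes g)\|_{V_{(p+1)},\,l,\,N}\leq
C_N\,\|f\|^F_{l,M}\,\|h\|_{\oW,\,l/2,\,M}\,\|g\|^F_{l,M}.
\label{est2}
\end{equation}

Proof:} Fix $1\leq k<n$. For $X\in\oR^4$ and $\zeta\in\oC^{4(n-1)}$,
let $z=z(X,\zeta)\in\oC^{4n}$ be determined by
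$$
(z_k+z_{k+1})/2=X,\qquad z_j-z_{j+1}=\zeta_j\quad(1\leq j<n).
$$
Then, for every $\chi\in T_n$,
\begin{equation}
(J\chi)(\zeta)=\int_{\oR^4}\chi(z(X,\zeta))\,\dd X .
\label{mid}
\end{equation}
For real $\zeta$, this is a translation of the integration variable
in~\eqref{J}, and both sides are entire in $\zeta$. Since
$|X|\leq|z|$ and $|\zeta|\leq2|z|$, it follows that
\begin{equation}
(1+|\zeta|)^N|(J\chi)(\zeta)|\leq
C_N\sup_{X\in\oR^4}(1+|z|)^{M}|\chi(z)|,\qquad
C_N=2^N\!\int_{\oR^4}\frac{\dd X}{(1+|X|)^{5}}.
\label{basic}
\end{equation}
Suppose $|\im\zeta|<l$ and put $y=\im z$. As $X$ is real,
$y_k=-y_{k+1}=\im\zeta_k/2$. Hence, whenever the indices are in range,
\begin{equation}
|y_j-y_{j+1}|<l,\qquad |y_k|,\,|y_{k+1}|<l/2,\qquad
|y_{k-1}|,\,|y_{k+2}|<3l/2 .
\label{widths}
\end{equation}

Apply~\eqref{basic} to $\chi=f^\dagger\otimes f$ with $k=p$. The two
factors involve the values of $f$ at $(\bar z_k,\dots,\bar z_1)$ and
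$(z_{k+1},\dots,z_n)$, so~\eqref{widths} gives~\eqref{est1}.

Next apply~\eqref{basic} to $\chi=f^\dagger\otimes h\otimes g$ with
$k=p+1$ and $\zeta\in\tilde V_{(k)}^l$. Now $f$ and $g$ are evaluated
at $(\bar z_{k-1},\dots,\bar z_1)$ and $(z_{k+2},\dots,z_n)$,
and~\eqref{widths} accounts for their norms in~\eqref{est2}. There is
$v\in\oV$ with $|\zeta_k-v|<l$. Therefore the argument
$(X+\zeta_k/2,\,X-\zeta_k/2)$ of $h$ is at distance less than $l/2$
from the point $(X+v/2,\,X-v/2)$ of $\oW$. This gives~\eqref{est2}
and completes the proof.

\medskip

Interchanging $z_k$ and $z_{k+1}$ leaves $X$ fixed. So~\eqref{mid}
also shows that this interchange of the arguments of $\chi$ turns
$J\chi$ into $(J\chi)\circ\sigma_k$.

\section{Proof of the reconstruction theorem}

{\it Proof of Theorem~1:} By $(a.2)$ and $(a.3)$, the form
$(\cW,f^\dagger\otimes g)$ on $T$ is hermitian and nonnegative.
Factoring out its null space and completing, we get a Hilbert space
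$\cH$ and a linear map $\Psi\colon T\to\cH$ with dense range $D$ such
that
\begin{equation}
\langle\Psi(f),\Psi(g)\rangle=(\cW,f^\dagger\otimes g).
\label{inner}
\end{equation}
By $(a.1)$, the map $\Psi$ is continuous on each $T_n$. For
$f,g,h\in T$, formula~\eqref{inner} gives
\begin{equation}
\langle\Psi(f),\Psi(h\otimes g)\rangle=
\langle\Psi(h^\dagger\otimes f),\Psi(g)\rangle .
\label{herm}
\end{equation}
In particular, $\Psi(g)=0$ implies $\Psi(h\otimes g)=0$. Using this
and $(a.4)$, we may set
$$
\Psi_0=\Psi(1),\qquad\varphi(h)\Psi(f)=\Psi(h\otimes f),\qquad
U(a,\Lambda)\Psi(f)=\Psi(f_{(a,\Lambda)}).
$$
The operators $U(a,\Lambda)$ map $D$ isometrically onto itself and
depend continuously on $(a,\Lambda)$ on each vector of $D$. They
therefore extend to a strongly continuous unitary representation.
Properties (i) and (ii), the invariance of $\Psi_0$, and the formula
in (iv) can be read off from the definitions and~\eqref{herm}. By
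Lemma~1, $\Psi_0$ and the countably many vectors $\Psi(\tau_ae_\nu)$,
taken for all $n\geq1$, are total in $\cH$. Hence $\cH$ is separable
and $\Psi_0$ is cyclic.

Let $a$ be spacelike. Condition $(a.6)$ says that
$\langle\Phi,U(\lambda a,I)\Phi'\rangle\to
\langle\Phi,\Psi_0\rangle\langle\Psi_0,\Phi'\rangle$ for
$\Phi,\Phi'\in D$. Because $\|U\|=1$, this holds on all of $\cH$.
Thus a translation invariant $\Phi'$ equals
$\langle\Psi_0,\Phi'\rangle\Psi_0$.

By the spectral theorem for strongly continuous unitary
representations of $\oR^4$, we have
$U(a,I)=\int e^{ip\cdot a}\,\mathsf P(\dd p)$ with a projection-valued
measure $\mathsf P$. Let $f\in T_n$ be one of the functions of
Lemma~1, and put $G=J(f^\dagger\otimes f)$. Up to a constant,
$\check G(q)$ is the Fourier transform of $f^\dagger\otimes f$
evaluated at $-(q_1,\,q_2-q_1,\,\dots,\,-q_{2n-1})$, so
$\check G\in C_0^\infty$. Translating the second factor of
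$f^\dagger\otimes f$ by $a$ replaces $\xi_n$ with $\xi_n+a$ in $G$.
Therefore
$$
\int e^{ip\cdot a}\,\langle\Psi(f),\mathsf P(\dd p)\Psi(f)\rangle=
(\hat W_{2n},\,e^{iq_n\cdot a}\check G).
$$
Since the Fourier transformation is injective, the measure on the left
is the image of the compactly supported distribution
$\check G\hat W_{2n}$ under the projection $q\to q_n$. By $(a.5)$, it
is supported in $\bar\oV^+$. The projection
$\mathsf P(\oR^4\setminus\bar\oV^+)$ thus annihilates these vectors
$\Psi(f)$, as well as $\Psi_0$. They form a total set, so the
projection is zero and (iii) is proved.

Finally, let $\tilde\cH,\tilde U,\tilde\Psi_0,\tilde\varphi$ be
another theory with the same properties. By (i) and (iv), the
correspondence
$$
\varphi(h_1)\cdots\varphi(h_n)\Psi_0\to
\tilde\varphi(h_1)\cdots\tilde\varphi(h_n)\tilde\Psi_0,\qquad n\geq0,
$$
preserves inner products between total sets. It defines a unitary
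operator $S\colon\cH\to\tilde\cH$ with $S\Psi_0=\tilde\Psi_0$. On the
span of these vectors, $S$ intertwines the fields and, by (ii), the
representations. Hence $SUS^{-1}=\tilde U$. To cover the whole of $D$,
let $f\in T_n$ and use Lemma~1 to choose finite sums of products
$f_j\to f$. Then
$$
S\Psi(f_j)\to S\Psi(f),\qquad
\tilde\varphi(h)S\Psi(f_j)=S\Psi(h\otimes f_j)\to S\varphi(h)\Psi(f).
$$
So the operator $\tilde\varphi(h)$, which is closable by (i), has a
closure that is defined on $SD$ and equals $S\varphi(h)S^{-1}$ there.
This proves Theorem~1.

\medskip

{\it Proof of Theorem~2:} Suppose $(a.7.1)$ holds and let $n\geq1$.
The functional $W_{2n}$ is bounded by one of the norms of
$A_\ell(\oR^{4(2n-1)})$. By~\eqref{est1}, there are $l<\ell$, $M$, and
$C$ such that
$$
\|\Psi(f)\|^2=(W_{2n},J(f^\dagger\otimes f))\leq
C\bigl(\|f\|^E_{l,M}\bigr)^2,\qquad f\in T_n .
$$
As $T_n$ is dense in $E_n$, the map $\Psi$ extends continuously to
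each $E_n$, and by linearity to $\bigoplus_nE_n$. Put
\begin{equation}
\varphi^n(g)\Psi(f)=\Psi(g\otimes f),\qquad g\in E_n,\quad f\in T.
\label{monomial}
\end{equation}
The right-hand side is continuous in $g$ by~\eqref{prod}. If
$\Psi(f)=0$, it vanishes for $g\in T_n$ and hence for all $g$.
Thus~\eqref{monomial} defines the required operators. They are unique
because products are total in $E_n$.

Conversely, suppose the operators $\varphi^n(g)$ exist. The continuous
functional $g\to\langle\Psi_0,\varphi^n(g)\Psi_0\rangle$ on $E_n$
agrees with $\cW_n$ on products, and hence on $T_n$. The formula
$$
G^\sharp(z)=e_1(z_1)\,G(z_1-z_2,\dots,z_{n-1}-z_n)
$$
defines a continuous map $A_\ell(\oR^{4(n-1)})\to E_n$. If
$G\in T_{n-1}$, then $G^\sharp\in T_n$ and $JG^\sharp=G$. So
$G\to\langle\Psi_0,\varphi^n(G^\sharp)\Psi_0\rangle$ is a continuous
extension of $W_n$, and Theorem~2 is proved. Uniqueness and the
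converse used only the continuity of matrix elements, so the theorem
is equally valid with weak continuity in $g$.

\medskip

{\it Proof of Corollary:} Let $F=\bigoplus_nF_n$. By~\eqref{monomial}
and~\eqref{prod}, we have $D_\ell=\Psi(F)$. Both sides of~\eqref{herm}
are continuous in $(f,h,g)\in F_p\times E_1\times F_q$, again
by~\eqref{prod}. By density, \eqref{herm} holds for all $f,g\in F$ and
$h\in E_1$. It shows that
$$
\varphi(h)\Psi(g)=\Psi(h\otimes g),\qquad h\in E_1,\quad g\in F,
$$
is well defined on $D_\ell$ and hermitian. Continuity in $h$ follows
from~\eqref{prod}. Any hermitian extension satisfies
$\langle\Phi,\varphi(h)\Phi'\rangle=
\langle\varphi^1(h^\dagger)\Phi,\Phi'\rangle$ for $\Phi\in D$ and
$\Phi'\in D_\ell$, and this determines it.

\medskip

{\it Proof of Theorem~3:} It suffices to treat $\Phi=\Psi(f)$ and
$\Phi'=\Psi(g)$ with $f\in F_p$, $g\in F_q$, $p,q\geq0$. Let
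$n=p+q+2$ and $k=p+1$. On $T_p\times T_2\times T_q$, define
$$
b(f,h,g)=(W_n,\,G-G\circ\sigma_k),\qquad
G=J(f^\dagger\otimes h\otimes g).
$$
By $(a.7.2)$ and~\eqref{est2}, there are $l<\ell$, $M$, and $C$ such
that
\begin{equation}
|b(f,h,g)|\leq C\,\|f\|^F_{l,M}\,\|h\|_{\oW,\,l/2,\,M}\,\|g\|^F_{l,M}.
\label{final}
\end{equation}
The middle norm is continuous on $A_{\ell/2}(\oR^8)$. By Lemma~1, $b$
therefore extends continuously to
$F_p\times A_{\ell/2}(\oR^8)\times F_q$, and~\eqref{final} remains
valid. For $f\in T_p$, $g\in T_q$, and $h_1,h_2\in T_1$,
formula~\eqref{inner} and the observation after Lemma~2 give
$$
b(f,h_1\otimes h_2,g)=
\langle\Psi(h_1^\dagger\otimes f),\Psi(h_2\otimes g)\rangle-
\langle\Psi(h_2^\dagger\otimes f),\Psi(h_1\otimes g)\rangle .
$$
By continuity, this identity persists for $f\in F_p$, $g\in F_q$, and
$h_1,h_2\in E_1$. Thus $u=b(f,\cdot\,,g)$ satisfies~\eqref{comm}. It is
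the only such functional, because products are total in
$A_{\ell/2}(\oR^8)$. Restriction identifies $A_{\ell/2}(\oR^8)$ with a
linear subspace of $A_{\ell/2}(\oW)$, and by~\eqref{final}, $u$ is
dominated there by a continuous norm of the larger space. By the
Hahn-Banach theorem, $u$ extends to $A_{\ell/2}(\oW)$ with the same
bound. This proves Theorem~3.

\section{Concluding remarks}

Inequalities~\eqref{widths} explain the two constants in the theorem.
When the midpoint of two adjacent arguments is real, each of them
receives half of the available imaginary displacement $\ell$, and each
of their neighbors receives at most $\ell$ more. This produces the
width $\ell/2$ for the field and the width $3\ell/2$ for the vectors
of $D_\ell$.

Lemma~2 uses no property of the light cone. If $\oV$ is replaced in
$(a.7.2)$ by any nonempty set $O\subset\oR^4$, then Theorem~3 holds
with $\oW$ replaced by $\{(x,x')\colon x-x'\in O\}$.

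Besides the reconstruction theorem, \cite{R} contains the nuclearity
and kernel theorems for $A_\ell(O)$ with arbitrary $O$, and a partial
converse of Theorem~3 in which $\ell$ is doubled. These are separate
results, and we have neither used nor reproved them.

\end{document}
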